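\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\PT}{\mathcal{PT}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\tr}{\operatorname{tr}}

\title{Quadratic operators quasi-similar to self-adjoint operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent
{\bf Abstract}: We characterize, by a condition on the Hamilton vector field, all complex quadratic differential operators which are quasi-similar to a self-adjoint operator. No ellipticity, sign, symmetry or spectral assumption is made. In particular, the hyperbolic and nilpotent parts of the fundamental matrix must be real. For symbols with values in a half-plane the condition reduces to linear algebra. An example shows that in general it is weaker than the existence of Gaussian ground states.

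\tableofcontents

\section{Introduction and statement of results}

A non-self-adjoint Hamiltonian, such as those of $\PT$--symmetric quantum mechanics~\cite{BB}, admits a conventional interpretation when it is similar to a self-adjoint operator. Caliceti, Graffi, Hitrik and Sj\"ostrand~\cite{CGHS} studied this question for $\PT$--symmetric quadratic operators with real spectrum whose symbol has a positive definite real part. They proved that similarity holds if and only if the fundamental matrix is diagonalizable. Malkov~\cite{Ma} has recently extended their theorem to symbols with a non-negative real part and a trivial singular space.

In both works the spectrum is discrete, and a similarity is a linear bijection between invariant subspaces containing the generalized eigenvectors, with no continuity required. Here we treat all quadratic operators. We use a notion of Sz.-Nagy and Foia\c{s}~\cite{SF}, which involves only bounded operators and allows continuous spectrum.

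\medskip\noindent
Two closed densely defined Hilbert space operators $Q$ and $B$ are {\it quasi-similar} if there are bounded injective operators $Y$, $Z$, with dense ranges, such that
\begin{equation}\label{qs}
YB\subset QY,\qquad ZQ\subset BZ.
\end{equation}
If $B$ is self-adjoint, then $\Theta=Z^*Z$ is a bounded metric operator for $Q$: it is positive and injective, and $\Theta Q\subset Q^*\Theta$.

\medskip\noindent
Let $q$ be a complex-valued quadratic form in $X=(x,\xi)\in\R^{2n}$. Let $Q=q^w$ be its Weyl quantization, acting on $L^2(\R^n)$ with the maximal domain. By~\cite{Ho}, $Q$ is the closure of its restriction to $\cS(\R^n)$, so that $Q^*=\overline q^{\,w}$. With $\sigma((x,\xi),(y,\eta))=\xi\cdot y-\eta\cdot x$, the fundamental matrix $F$ is defined by $q(X,X')=\sigma(X,FX')$. The Hamilton vector field of $q$ is $H_q=AX\cdot\partial_X$, where $A=2F$. We write
\begin{equation}\label{ER}
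A=E+R,
\end{equation}
where $E$ acts as the scalar $i\Im\lambda$ on the generalized eigenspace of $A$ for the eigenvalue $\lambda$. Thus $E$ is the elliptic part of $A$, and the group $e^{tE}$, $t\in\R$, is bounded. The matrix $R$ has real eigenvalues and is the sum of the hyperbolic and nilpotent parts of $A$. The matrices $E$ and $R$ commute and belong to ${\rm sp}(2n,\C)$. They correspond to a decomposition $q=q_e+q_r$ into Poisson commuting quadratic forms.

\medskip\noindent
The following is our main result. Equations are understood in the sense of distributions.

\begin{theo}\label{main}
Let $q$ be any complex quadratic form on $\R^{2n}$. The following statements are equivalent.
\begin{itemize}
\item[\rm (i)] $Q$ is quasi-similar to a self-adjoint operator.
\item[\rm (ii)] For each of the equations $i\partial_tu=Qu$ and $i\partial_tu=Q^*u$, the initial values of the bounded solutions $u\in C(\R;L^2(\R^n))$ are dense in $L^2(\R^n)$.
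\item[\rm (iii)] The initial values of the bounded solutions $w\in C(\R;L^1(\R^{2n}))$ of the Liouville equation $(\partial_t+H_q)w=0$ are dense in $L^1(\R^{2n})$.
\item[\rm (iv)] The matrix $R$ is real, and there is a $C^1$ function $\varphi$ on $\R\times(\R^{2n}\setminus\{0\})$, bounded on $\R\times\{|X|=1\}$, such that
\begin{equation}\label{phi}
\begin{gathered}
(\partial_t+H_{q_e})\varphi=0,\qquad |\Im\varphi(0,X)|<\pi/4,\\
\varphi(t,rX)=\varphi(t,X)+\log r,\quad r>0.
\end{gathered}
\end{equation}
\end{itemize}
\end{theo}

Condition (iv) can be made explicit when the range of $q$ lies in a half-plane, that is, when $\Re(zq)\ge0$ for some $z\in\C\setminus\{0\}$. Put $F_1=\Re(zF)$ and $F_2=\Im(zF)$. The singular space of $zq$, introduced in~\cite{HP}, is
$$
S=\R^{2n}\cap\bigcap_{k\ge0}\Ker(F_1F_2^k).
$$

\begin{theo}\label{half}
Assume that $\Re(zq)\geq0$. If $\Re z\ne0$, then $Q$ is quasi-similar to a self-adjoint operator if and only if
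\begin{itemize}
\item[\rm (a)] $\Spec F\subset i\R$,
\item[\rm (b)] the nilpotent part of $F$ is a real matrix, and
\item[\rm (c)] $S\subset\Ker F$.
\end{itemize}
When $S=\{0\}$, these conditions say that $F$ is diagonalizable with purely imaginary eigenvalues. If $\Re z=0$ and $z\neq0$, then $Q$ is quasi-similar to a self-adjoint operator if and only if $q$ is real.
\end{theo}

\noindent
{\bf Remarks.}
\begin{enumerate}
\item The operators of~\cite{CGHS} and~\cite{Ma} belong to the case $z=1$, $S=\{0\}$. Their generalized eigenfunctions are complete, and their spectrum is real exactly when (a) holds. For such operators $Y$ and $Z$ inject the corresponding finite-dimensional generalized eigenspaces into each other, so quasi-similarity implies similarity in the sense of those papers. When $S\ne\{0\}$, Jordan blocks are no longer an obstruction, provided that they are real. See Proposition~\ref{kfp}.

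\item One cannot ask for $Z^{-1}$ to be bounded unless $q$ is real. Indeed, this would give $\|(Q-\zeta)u\|\ge c|\Im\zeta|\,\|u\|$. On the other hand, the standard normalized Gaussian $u_r$ centered at $rX\in\R^{2n}$ satisfies $\|(Q-r^2q(X))u_r\|=O(r)$ as $r\to\infty$.

\item If $q_e$ has a quadratic first integral $p$ with $\Re p>0$, then $\varphi=\frac12\log p$ satisfies (\ref{phi}). Such a $p$ exists when $q_e^w$ and its adjoint have Gaussian eigenfunctions (Lemma~\ref{gauss}), which is the supersymmetric setting of Aleman and Viola~\cite{AV}. It is natural to expect that $\varphi$ can always be taken of this form. Proposition~\ref{reso} shows that this is false already for $n=2$. Outside the class of Theorem~\ref{half}, our criterion thus involves a transport equation. We do not know whether it can be replaced by a finite algebraic test valid for all $q$.
\end{enumerate}

\noindent
Section~\ref{s2} passes from (i) and from (iv) to the Liouville equation. Section~\ref{s3} contains the main step. There we lift the Liouville equation to the symplectic group, produce solutions which stay concentrated for all times, and deduce that $R$ is real. In Section~\ref{s4} we construct $Y$ and $Z$ and finish the proof of Theorem~\ref{main}. Theorem~\ref{half} is proved in Section~\ref{s5}, and Section~\ref{s6} gives two examples. The facts about Fredholm determinants that we need are proved in Appendix~\ref{app}.

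\section{Reduction to the Liouville equation}\label{s2}

\begin{prop}\label{easy}
In Theorem {\rm\ref{main}} we have {\rm (i)} $\Rightarrow$ {\rm (ii)} $\Rightarrow$ {\rm (iii)} and {\rm (iv)} $\Rightarrow$ {\rm (iii)}.
\end{prop}

\begin{proof}
Assume (i). The functions $Ye^{-itB}f$, $f\in\mathcal D(B)$, are bounded solutions for $Q$, and their initial values are dense. Taking adjoints in (\ref{qs}) gives $Z^*B\subset Q^*Z^*$, so the same holds for $Q^*$. This is (ii).

\medskip\noindent
Assume (ii), and let $u$, $v$ be bounded solutions for $Q$, $Q^*$ respectively. The rank one operator $K(t)=(\cdot,v(t))u(t)$ satisfies $i\partial_tK=[Q,K]$. Since $q$ is quadratic, we have $[Q,f^w]=-i(H_qf)^w$ for all $f\in\cS'(\R^{2n})$. Hence the Weyl symbol of $K(t)$ is a bounded solution of the Liouville equation in $C(\R;L^2(\R^{2n}))$. The Weyl quantization is a multiple of a unitary map from $L^2$ onto the Hilbert--Schmidt operators, so the initial values of these symbols span a dense subspace of $L^2$.

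By Friedrichs' lemma, an $L^2_{\rm loc}$ solution is the $L^2_{\rm loc}$ limit of smooth functions $f_\varepsilon$ with $(\partial_t+H_q)f_\varepsilon\to0$ in $L^2_{\rm loc}$. The product of two such solutions is therefore a solution. Since $L^1=L^2\cdot L^2$, we get (iii).

\medskip\noindent
Assume (iv), and put
\begin{equation}\label{y}
y(t,X)=e^{-\varphi(t,X)}e^{-tE}X\in\C^{2n}.
\end{equation}
This function is bounded, homogeneous of degree $0$ in $X$, and annihilated by $\partial_t+H_{q_e}$. For a polynomial $h$ and $\tau\in\R$, the function $w=h(y)e^{i\tau\varphi-\varphi^2}$ is also annihilated by $\partial_t+H_{q_e}$, and $|w|\le C\exp(-\frac12\log^2|X|)$. Since $R$ is real and commutes with $A$, the function $w(t,e^{-tR}X)$ is a solution as in (iii). It remains to show that the functions $w(0,\cdot)$ span a dense subspace of $L^1$.

At $t=0$, the function $y\cdot y=|X|^2e^{-2\varphi}$ takes its values in a compact subset of the open right half-plane, and $X/|X|=(y\cdot y)^{-1/2}y$. By the theorems of Runge and Weierstrass, the functions $h(y(0,\cdot))$ are dense in the continuous functions on the unit sphere. Hence, if $f\in L^\infty$ annihilates all the $w(0,\cdot)$, then
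$$
\int_0^\infty f(rX)\,e^{i\tau\varphi(0,rX)-\varphi(0,rX)^2}r^{2n-1}\,dr=0
$$
for almost every unit vector $X$ and all rational $\tau$. By continuity this holds for all real $\tau$. Up to a non-zero factor, the integral is a Fourier transform in the variable $\log r$. Thus $f=0$.
\end{proof}

\section{Reality condition for the fundamental matrix}\label{s3}

Let $G={\rm Sp}(2n,\R)$, and let $|g|$ denote the operator norm. Every real or complex symplectic matrix satisfies $|g^{-1}|=|g|\ge1$. For $M=M_1+iM_2\in{\rm sp}(2n,\C)$, with $M_1$, $M_2$ real, put
$$
\cL_Ma(g)=\frac{d}{ds}\Big(a(e^{sM_1}g)+i\,a(e^{sM_2}g)\Big)\Big|_{s=0}.
$$
We use the same notation on the space of all real $2n\times2n$ matrices, and for the diagonal action on $G^N$. A smooth function on $G$ is {\it tempered} if it and all its iterated derivatives along the fields $\cL_M$ grow at most polynomially in $|g|$.

We call $M$ {\it admissible} if there are complex measures $\nu_t^j$ on $G$, for $t\in\R$ and $j=1,2,\ldots$, of total mass $\nu^j_t(G)=1$, with the following properties.
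\begin{itemize}
\item[(A1)] $\sup_t\int|g|^k\,d|\nu_t^j|<\infty$ for all $j$ and $k$.
\item[(A2)] $\frac{d}{dt}\int a\,d\nu_t^j=\int\cL_Ma\,d\nu_t^j$ for all tempered $a$.
\item[(A3)] $\int a\,d\nu_0^j\to a(I)$ as $j\to\infty$, for every continuous function $a$ of polynomial growth with values in a Banach space.
\end{itemize}

\begin{prop}\label{key}
If {\rm (iii)} holds, then $R$ is real and $E$ is admissible.
\end{prop}

Since $H_q$ is complex, the solutions in (iii) are not carried by a flow on $\R^{2n}$, and we have no a priori control of their moments. We shall gain such control by using the real quantity $g^{-1}g'$, which is annihilated by $\cL_A$ on $G\times G$. The argument is similar in spirit to the Combes--Thomas estimate~\cite{CT}.

\begin{proof}
Write $\|\omega\|$ for the total variation of a measure. Let $(\omega_t)_{t\in\R}$ be a family of complex measures on $G$, bounded and continuous in this norm. We say that it is {\it transported} if
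\begin{equation}\label{tr}
\frac{d}{dt}\int a\,d\omega_t=\int\cL_Aa\,d\omega_t
\end{equation}
for all $a\in C_0^\infty(G)$. The product measures $\omega_t^{\otimes N}$ then satisfy (\ref{tr}) on $G^N$.

Let $\beta$ be a smooth compactly supported function of a matrix, equal to $1$ near $0$. Since $\cL_A$ is a linear vector field, $\cL_A(\beta(g/r))$ is uniformly bounded and tends to $0$ pointwise as $r\to\infty$. Hence (\ref{tr}), on $G$ or on $G^N$, extends to all smooth $a$ such that $a$ and $\cL_Aa$ are bounded. It extends to tempered $a$ if all moments of $|\omega_t|$ are locally bounded in $t$.

In particular, let $c$ be a bounded smooth function on $G^{N+1}$ which is invariant under simultaneous left translations. Then the family
\begin{equation}\label{marg}
\Big(\int c(g,g_1,\ldots,g_N)\,d\omega_t(g_1)\cdots d\omega_t(g_N)\Big)\,\omega_t(dg)
\end{equation}
is transported, and its total mass is independent of $t$.

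\medskip\noindent
{\it Step 1: lifting to $G$.} Let $e_1,\ldots,e_{2n}$ be the standard basis of $\R^{2n}$, and let $w_1,\ldots,w_{2n}$ be solutions as in (iii). The measures
$$
\Omega_t=\prod_{l=1}^{2n}w_l(t,ge_l)\,dg
$$
on the space of all real $2n\times2n$ matrices satisfy (\ref{tr}), again for all smooth $a$ with $a$ and $\cL_Aa$ bounded.

Let $g^\sigma$ be the adjoint of $g$ with respect to $\sigma$. The matrix $g^\sigma g$ is unchanged when $g$ is multiplied on the left by an element of $G$. When $|g^\sigma g-I|<1/2$, put $\rho(g)=g(g^\sigma g)^{-1/2}$, where the square root is given by the binomial series. Then $\rho(g)\in G$, $\rho(I)=I$, and $\rho(hg)=h\rho(g)$ for $h\in G$. Choose a smooth function $\beta_0$, with $0\le\beta_0\le1$, equal to $1$ near $I$ and compactly supported in $\{|\cdot-I|<1/2\}$. The formula
$$
\int a\,d\omega_t=\int a(\rho(g))\,\beta_0(g^\sigma g)\,d\Omega_t(g)
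$$
defines a transported family on $G$.

By (iii), we may take $w_l(0,\cdot)$ arbitrarily close in $L^1$ to a probability density supported near $e_l$. We thus obtain transported families $\omega^j_t$, and probability measures $\mu_j$ whose supports shrink to $\{I\}$, such that
\begin{equation}\label{close}
\|\omega_0^j-\mu_j\|\to0.
\end{equation}

\medskip\noindent
{\it Step 2: localization.} Fix $\chi\in C_0^\infty(G)$, with $0\le\chi\le1$ and $\chi=1$ near $I$. Let $D^j(\zeta)$ and $D^j_t(\zeta;g,g')$ be the Fredholm determinant and the first minor of the kernel $\chi(g^{-1}g')$ with respect to $\omega_t^j$, as defined in Appendix~\ref{app}. The integrands in these series are invariant under simultaneous left translations. Hence $D^j$ does not depend on $t$, and by (\ref{marg}) the family $D_t^j(\zeta;g,g)\,\omega_t^j(dg)$ is transported.

For large $j$ we have $\chi(g^{-1}g')=1$ for all $g,g'\in{\rm supp}\,\mu_j$. The determinant for $\mu_j$ is then $1-\zeta$, and the minor equals $1$ on $({\rm supp}\,\mu_j)^2$. By (\ref{close}) and Lemma~\ref{fred}(1), $D^j(\zeta)\to1-\zeta$ locally uniformly. So $D^j$ has a zero $\zeta_j\to1$, with $d_j:=-(D^j)'(\zeta_j)\to1$. Put
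$$
\gamma_t^j(dg)=d_j^{-1}D_t^j(\zeta_j;g,g)\,\omega_t^j(dg).
$$
This family is transported, it has total mass $1$ by Lemma~\ref{fred}(2), and $\|\gamma_0^j-\mu_j\|\to0$. By parts (3) and (1) of the same lemma,
\begin{equation}\label{conc}
\begin{split}
&\iint|g^{-1}g'|^k\,d|\gamma_t^j|(g)\,d|\gamma_t^j|(g')\\
&=|d_j|^{-2}\iint|g^{-1}g'|^k\,|D_t^j(\zeta_j;g,g')D_t^j(\zeta_j;g',g)|\,d|\omega_t^j|(g)\,d|\omega_t^j|(g')\le C_{j,k}
\end{split}
\end{equation}
for all $k$, uniformly in $t\in\R$. At $t=0$ the bound is also uniform in $j$, because $\|\omega_0^j\|\to1$.

For large $j$, the set $\{|g|\le2\}$ has $|\gamma_0^j|$-measure at least $1/2$. So (\ref{conc}) shows that each moment of $|\gamma^j_0|$ is bounded in $j$. The Cauchy--Schwarz inequality then gives $\int|g|^k\,d|\gamma_0^j-\mu_j|\to0$ for every $k$. Hence $\gamma_0^j$ satisfies (A3).

Similarly, for fixed $j$ and $t$ in a compact interval, continuity in $t$ provides one compact set of $|\gamma_t^j|$-measure at least $1/2$. The moments of $|\gamma_t^j|$ are therefore locally bounded in $t$, and (\ref{tr}) holds for $\gamma_t^j$ and all tempered $a$.

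\medskip\noindent
{\it Step 3: the first moment.} By (A3), the matrix $M_j=\int g\,d\gamma_0^j$ is invertible for large $j$. We discard the other values of $j$. Applying (\ref{tr}) to $a(g)=g$, we get
$$
\int g\,d\gamma_t^j=e^{tA}M_j.
$$
Fix $j$ and $k\ge1$. Since $\|\gamma_t^j\|\ge1$, it follows from (\ref{conc}) that for each $t$ there is $g_t\in G$ with $\int|g_t^{-1}g|^k\,d|\gamma_t^j|\le C_{j,k}$. Consequently the matrices
$$
h_t:=g_t^{-1}e^{tA}=\Big(\int g_t^{-1}g\,d\gamma_t^j\Big)M_j^{-1}
$$
are bounded for $t\in\R$. They are symplectic, so their inverses are bounded too. This has two consequences:
\begin{equation}\label{two}
\sup_t\big|e^{-t\overline A}e^{tA}\big|=\sup_t\big|\overline{h_t}^{\,-1}h_t\big|<\infty,\qquad
\sup_t\int|e^{-tA}g|^k\,d|\gamma_t^j|<\infty.
\end{equation}
In the first one we used that $g_t$ is real.

Since $e^{tE}$ is a bounded group commuting with $R$, the first bound shows that $e^{-t\overline R}e^{tR}$ is bounded on $\R$. Its entries are exponential polynomials with real exponents, so they are constant. Differentiating at $t=0$ gives $R=\overline R$.

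Now $e^{-tR}\in G$, and we let $\nu_t^j$ be the image of $\gamma_t^j$ under $g\mapsto e^{-tR}g$. Property (A1) follows from the second bound in (\ref{two}), and (A3) has been proved above. Finally, since $R$ commutes with $A$,
$$
(\partial_t+\cL_A)\big[a(e^{-tR}g)\big]=(\cL_Ea)(e^{-tR}g).
$$
This gives (A2) with $M=E$.
\end{proof}

\section{Similarity transformations and proof of Theorem~\ref{main}}\label{s4}

In view of Propositions~\ref{easy} and~\ref{key}, Theorem~\ref{main} follows from the next result.

\begin{prop}\label{suff}
If $R$ is real and $E$ is admissible, then {\rm (i)} and {\rm (iv)} hold.
\end{prop}

Let $\nu_t^j$ satisfy (A1)--(A3) with $M=E$. To obtain (iv), put
$$
\varphi(t,X)=\int\log|g^{-1}X|\,d\nu_t^j(g).
$$
By (A1) and (A2), this function is $C^1$, and it is bounded for $|X|=1$. It satisfies $\varphi(t,rX)=\varphi(t,X)+\log r$ because the total mass is $1$. We have $\cL_E\log|g^{-1}X|=-H_{q_e}\log|g^{-1}X|$, so (A2) gives the equation in (\ref{phi}). By (A3), $\varphi(0,X)\to0$ uniformly on the unit sphere as $j\to\infty$. Thus (iv) holds for large $j$.

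\medskip\noindent
We turn to (i), and write $Q_e=q_e^w$, $Q_r=q_r^w$. Let $\pi$ be the metaplectic representation~\cite[Chapter 4]{Fo}, normalized so that the flow of a real quadratic form $p$ corresponds to $e^{-itp^w}$. The operator $\pi(g)$ is defined only up to a sign, so we first work with two single-valued unitary representations of $G$ on $L^2(\R^{2n})$:
$$
\varpi_1(g)=\pi(g)\otimes\pi(g),\qquad\varpi_2(g)K=\pi(g)K\pi(g)^{-1}.
$$
In the second one, Hilbert--Schmidt operators are identified with their kernels. Put
$$
P_1=Q_e\otimes1+1\otimes Q_e,\qquad P_2K=[Q_e,K].
$$
Let $(\varpi,P)$ be either of the pairs $(\varpi_l,P_l)$, and let $\Phi\in\cS(\R^{2n})$. The map $g\mapsto\varpi(g)\Phi$ is smooth with values in $\cS$. Its Schwartz seminorms grow polynomially, since $\pi(g)$ conjugates $(x,D_x)$ linearly. Moreover,
\begin{equation}\label{gen}
\cL_E\,\varpi(g)\Phi=-iP\varpi(g)\Phi,\qquad\cL_{\overline E}\,\varpi(g)\Phi=-iP^*\varpi(g)\Phi.
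\end{equation}
Let us call an operator {\it complete} if its Schwartz eigenfunctions with real eigenvalues span a dense subspace of $L^2$.

\begin{lemma}\label{ap}
The operators $P_1$, $P_1^*$, $P_2$ and $P_2^*$ are complete.
\end{lemma}

\begin{proof}
For $\Phi,\Psi\in\cS$ and any $j$, $j'$, the functions
$$
U(t)=\int\varpi(g)\Phi\,d\nu_t^j,\qquad V(t)=\int\varpi(g)\Psi\,d\overline{\nu_t^{j'}}
$$
are bounded in $\cS$. By (A2) and (\ref{gen}) they satisfy $i\partial_tU=PU$ and $i\partial_tV=P^*V$. By (A3), the vectors $U(0)$ are dense in $L^2$, and so are the vectors $V(0)$.

The equations imply that $(U(t+s),V(0))=(U(t),V(-s))$. The set $\{V(-s):s\in\R\}$ is relatively compact in $L^2$. So the translates of $t\mapsto(U(t),V(0))$ form a relatively compact set for the uniform norm, and this function is almost periodic. By density, $t\mapsto(U(t),W)$ is almost periodic for every $W\in L^2$.

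For $\lambda\in\R$, the averages $(2T)^{-1}\int_{-T}^Te^{i\lambda t}U(t)\,dt$ therefore converge weakly in $L^2$ as $T\to\infty$. They are bounded in $\cS$, and applying $P-\lambda$ to them gives $O(1/T)$. So the limit $U_\lambda$ belongs to $\cS$, and $PU_\lambda=\lambda U_\lambda$.

If $W$ is orthogonal to all the $U_\lambda$, then all Fourier--Bohr coefficients of $(U(t),W)$ vanish, and Bohr's uniqueness theorem gives $(U(0),W)=0$. Thus $P$ is complete. The proof for $P^*$ is the same, with $U$ and $V$ exchanged.
\end{proof}

\begin{lemma}\label{comp}
The operators $Q_e$ and $Q_e^*$ are complete.
\end{lemma}

\begin{proof}
Consider the operators $K$ with a Schwartz kernel such that $[Q_e,K]=\lambda K$ for some $\lambda\in\R$. By Lemma~\ref{ap} they span a dense subspace of the Hilbert--Schmidt class. So two of them satisfy $\tr(K_1K_2)\ne0$. Since $\tr[Q_e,K_1K_2]=0$, their eigenvalues add up to zero, and $K_1K_2$ commutes with $Q_e$.

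By Lidskii's theorem $K_1K_2$ has a non-zero eigenvalue. The corresponding eigenspace is finite-dimensional, contained in $\cS$, and invariant under $Q_e$. It thus contains some $u\ne0$ with $Q_eu=\mu u$, $\mu\in\C$.

We have $P_1(u\otimes u)=2\mu\,u\otimes u$. Since $P_1^*$ is complete, $u\otimes u$ is not orthogonal to all its Schwartz eigenfunctions with real eigenvalues. Hence $\mu$ is real. The functions $Ku$, with $K$ as above, now satisfy $Q_eKu=(\lambda+\mu)Ku$, and they span a dense subspace of $L^2$. Thus $Q_e$ is complete.

The conjugate measures show that $\overline E$ is admissible, so the same proof applies to $Q_e^*$.
\end{proof}

It remains to assemble the eigenspaces. This is done as in Apostol's description of the operators quasi-similar to a normal one~\cite{Ap}; compare also the bounded metric constructed in~\cite{SK}.

For $\lambda\in\R$, let $N_\lambda$ be the closure in $L^2$ of $\{u\in\cS:Q_eu=\lambda u\}$. Define $N'_\lambda$ in the same way from $Q_e^*$. Then $N_\lambda\perp N'_\mu$ for $\lambda\ne\mu$. Countably many of the $N'_\mu$ span a dense subspace, so only countably many $N_\lambda$ are non-zero. We denote these by $N_{\lambda_k}$.

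Since $q_r$ is real and Poisson commutes with $q_e$, the unitary group $e^{-itQ_r}$ preserves $\cS$ and commutes with $Q_e$ there. So it preserves each $N_\lambda$. On the external orthogonal sum $\mathcal H=\bigoplus_kN_{\lambda_k}$, define a self-adjoint operator $B$ and a bounded operator $Y:\mathcal H\to L^2(\R^n)$ by
$$
B=\bigoplus_k\big(\lambda_k+Q_r|_{N_{\lambda_k}}\big),\qquad Y(f_k)_k=\sum_k2^{-k}f_k.
$$
By Lemma~\ref{comp}, $Y$ has dense range. If $Y(f_k)_k=0$, then each $f_k$ is orthogonal to all the $N'_\mu$, so $f_k=0$. Thus $Y$ is injective.

The function $u=Ye^{-itB}f$ solves $i\partial_tu=Qu$ when $f$ is a Schwartz eigenfunction in one of the summands. By continuity it does so, in the sense of distributions, for all $f\in\mathcal H$. For $f\in\mathcal D(B)$, differentiation at $t=0$ gives $QYf=YBf\in L^2$. Hence $YB\subset QY$.

In the same way we get a self-adjoint operator $B'$ and a bounded injective operator $Y'$ with dense range such that $Y'B'\subset Q^*Y'$. Then $Z=(Y')^*$ satisfies $ZQ\subset B'Z$. The operator $ZY$ is injective, has dense range, and intertwines $e^{-itB}$ with $e^{-itB'}$. The unitary factor in its polar decomposition therefore conjugates $B$ to $B'$. Composing $Z$ with the inverse of this unitary, we obtain (\ref{qs}). This proves Proposition~\ref{suff} and Theorem~\ref{main}.\qed

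\section{Symbols with values in a half-plane and proof of Theorem~\ref{half}}\label{s5}

Put $b(X)=\frac1i\sigma(X,\overline X)$ for $X\in\C^{2n}$. A subspace is called positive, or negative, if $b$ is positive definite, or negative definite, on it. A positive Lagrangian plane has the form $\xi=Cx$, with $C$ symmetric and $\Im C>0$; see~\cite[Example A.6]{CGHS}. If $M\in{\rm sp}(2n,\C)$ and $X(s)=e^{sM}X$, then
\begin{equation}\label{db}
\frac{d}{ds}\,b(X(s))=-2\sigma\big(X(s),(\Im M)\overline{X(s)}\big).
\end{equation}

\begin{lemma}\label{gauss}
If $E$ leaves invariant a positive Lagrangian plane $\Lambda_+$ and a negative Lagrangian plane $\Lambda_-$, then $Q_e$ and $Q_e^*$ have Gaussian eigenfunctions. Whenever they do, there is a quadratic form $p$ with $\Re p>0$ and $H_{q_e}p=0$.
\end{lemma}

\begin{proof}
The form $q_e(X)=\frac12\sigma(X,EX)$ vanishes on $\Lambda_+=\{\xi=Cx\}$. Hence $u=e^{iCx\cdot x/2}$ is an eigenfunction of $Q_e$. The positive plane $\overline{\Lambda_-}$ likewise gives a Gaussian eigenfunction $v$ of $Q_e^*$.

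The Weyl symbol of $(\cdot,v)u$ is a non-zero multiple of $e^{-p}$, where $p$ is a quadratic form. This symbol is in $L^2$, so $\Re p>0$. It is also an eigenfunction of $H_{q_e}$. So the quadratic form $H_{q_e}p$ is constant, hence zero.
\end{proof}

Let $q_1=\Re(zq)\ge0$. For $X\in\C^{2n}$ we have $q_1(X,\overline X)=0$ if and only if $F_1X=0$. We shall use the following observation.
\begin{itemize}
\item[$(*)$] If $V\subset\R^{2n}$ is a subspace on which $q_1$ vanishes, and $F$ preserves $V+iV$, then $V\subset S$.
\end{itemize}
Indeed, $F_1=0$ on $V$, so $F_2=-izF$ on $V$, and therefore $F_2V\subset V$.

\medskip\noindent
{\it Necessity when $\Re z\ne0$.} Assume (iv). Let $f$ be a component of the function $y$ in (\ref{y}), or one of the functions $e^{i\tau\varphi}$, $\tau\in\R$. Then $\widetilde f(t,X)=f(t,e^{-tR}X)$ is a bounded $C^1$ solution of the Liouville equation for $X\ne0$. At $t=0$ these functions separate points, since $X=e^\varphi y$.

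The space $S$ is invariant under $F_2$, and $F=(i/z)F_2$ on $S$. For $0\neq X\in S$, the bounded function $h(t,s)=\widetilde f(t,e^{2sF_2}X)$ therefore satisfies
$$
\partial_th+(i/z)\,\partial_sh=0.
$$
Since $i/z\notin\R$, $h$ is an entire function of $s-(i/z)t$, and is thus constant. It follows that $e^{2sF_2}X=X$ for all $s$. This proves (c).

Next let $V\subset\R^{2n}$ be the generalized eigenspace of the real matrix $R$ for a number $\alpha\in\R\setminus\{0\}$. The real flow $e^{tR}$ preserves $q$, hence $q_1$, and it contracts $V$ in one direction of time. So $q_1=0$ on $V$. By $(*)$ and (c) we get $V\subset\Ker F$. But $F$ is invertible on $V+iV$, so $V=\{0\}$. Thus $R$ is nilpotent. This gives (a), and shows that $R/2$ is the nilpotent part of $F$, which gives (b).

\medskip\noindent
{\it Sufficiency when $\Re z\ne0$.} Assume (a), (b) and (c). Then $R$ is real, and $E$ vanishes on the generalized kernel $W_0$ of $F$. Let $W_\pm$ be the sum of the generalized eigenspaces of $zF$ for the eigenvalues with $\pm\Im\lambda>0$. By (a), $\C^{2n}=W_+\oplus W_-\oplus W_0$. The spaces $W_\pm$ are isotropic, and their symplectic orthogonals are $W_\pm\oplus W_0$.

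We show that $W_+$ is positive; for $W_0=\{0\}$ this is known from~\cite{Sj} and~\cite{Vi}. For $X\in W_+$, the orbit $X(s)=e^{iszF}X$ decays exponentially as $s\to+\infty$. So (\ref{db}) gives
$$
b(X)=2\int_0^\infty q_1\big(X(s),\overline{X(s)}\big)\,ds\ge0.
$$
If $b(X)=0$, then $F_1(zF)^kX=0$ for all $k$, and by induction $F_1F_2^kX=0$ for all $k$. Thus $X\in S+iS\subset\Ker F$, and $X=0$. The same argument with $s\to-\infty$ shows that $W_-$ is negative.

It follows that $W_+\oplus\overline{W_+}$ is the complexification of a real symplectic subspace. Choose a positive Lagrangian plane $L$ in its symplectic orthogonal. Then $\Lambda_+=W_+\oplus L$ is a positive Lagrangian plane in $\C^{2n}$. It lies between $W_+$ and $W_+\oplus W_0$, so it is invariant under $E$. A negative invariant plane $\Lambda_-$ is obtained in the same way. By Lemma~\ref{gauss}, (iv) holds with $\varphi=\frac12\log p$.

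\medskip\noindent
{\it The case $S=\{0\}$.} Assume (a) and (b), and suppose that $R^k\ne0$, $R^{k+1}=0$ for some $k\ge1$. The polynomial $t\mapsto q_1(e^{tR}X)$ is constant, so its coefficient of $t^{2k}$ vanishes. Thus $q_1=0$ on $R^k(\R^{2n})$. By $(*)$ this space is contained in $S$, a contradiction. Hence $R=0$, and $F$ is diagonalizable. The converse is clear.

\medskip\noindent
{\it The case $\Re z=0$.} Here $\Im q$ is semi-definite, so $b(e^{tA}X)$ is monotone in $t$, by (\ref{db}). If $R$ is real, this function equals $b(e^{tE}X)$, which is almost periodic. It is therefore constant, and (\ref{db}) gives $\Im q=0$. Conversely, $Q$ is self-adjoint when $q$ is real. This proves Theorem~\ref{half}.\qed

\section{Examples: Kramers--Fokker--Planck operators and a resonant oscillator}\label{s6}

Let $M$ be a real symmetric $d\times d$ matrix, and consider on $\R^{4d}$ the Kramers--Fokker--Planck symbol
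\begin{equation}\label{qk}
q(x,y,\xi,\eta)=\tfrac12(|y|^2+|\eta|^2)+i(y\cdot\xi-Mx\cdot\eta).
\end{equation}
For invertible $M$ its similarity properties, in the weaker sense, were determined in~\cite[Section 3]{Ma}.

\begin{prop}\label{kfp}
The quantization of {\rm(\ref{qk})} is quasi-similar to a self-adjoint operator if and only if all eigenvalues of $M$ are less than $1/4$.
\end{prop}

\begin{proof}
We apply Theorem~\ref{half} with $z=1$. After an orthogonal diagonalization of $M$, conditions (a)--(c) can be checked separately for each eigenvalue $\mu$, with $d=1$.

If $\mu\ne0$, the computations of~\cite[Section 3]{Ma} show that $S=\{0\}$ and that $F$ has the eigenvalues $\frac14(\pm i\pm\sqrt{4\mu-1})$. These are distinct unless $\mu=1/4$, in which case $F$ has Jordan blocks. The conditions thus hold exactly when $\mu<1/4$.

If $\mu=0$, then $S$ is the $x$-axis, which lies in $\Ker F$. Moreover $q=q_e+q_r$, with $q_e=\frac12((y+i\xi)^2+\eta^2)$ and $q_r=\frac12\xi^2$. So (a)--(c) hold.
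\end{proof}

For $M=0$ we thus have quasi-similarity although $F$ has Jordan blocks. The operator $B$ of Section~\ref{s4} then has purely continuous spectrum.

\medskip\noindent
Our second example has $n=2$. For $|\theta|<\pi/2$, let
\begin{equation}\label{qt}
q_\theta=e^{-i\theta}\big(\xi_2^2-\sqrt3\,x_2\xi_1\big)+e^{i\theta}\big(x_2^2+\sqrt3\,x_1\xi_2\big).
\end{equation}

\begin{prop}\label{reso}
For all $|\theta|<\pi/2$ we have $R=0$, and $q_\theta^w$ is quasi-similar to a self-adjoint operator. However, for $\theta=\pi/6$ all quadratic first integrals of $q_\theta$ have a common real zero $X\neq0$. In particular, $q_{\pi/6}^w$ and its adjoint do not both have Gaussian eigenfunctions.
\end{prop}

\begin{proof}
Put
$$
f_-=2\xi_2^2-2\sqrt3\,x_2\xi_1,\qquad f_+=2x_2^2+2\sqrt3\,x_1\xi_2,\qquad f_0=3x_1\xi_1+x_2\xi_2.
$$
With $\{f,g\}=H_fg$, one checks that $\{f_-,f_+\}=4f_0$ and $\{f_0,f_\pm\}=\pm2f_\pm$. These are the relations satisfied by $\xi^2$, $x^2$, $x\xi$ in one dimension. They define a polynomial homomorphism $\tau:{\rm SL}(2,\R)\to{\rm Sp}(4,\R)$, with weights $\pm1$, $\pm3$.

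Let $A_\theta$ be the matrix of the Hamilton field of $\frac12(e^{-i\theta}\xi^2+e^{i\theta}x^2)$. It has the eigenvalues $\pm i$. The corresponding matrix for $q_\theta$ is $A=d\tau(A_\theta)$, so it has the eigenvalues $\pm i$, $\pm3i$, and $A=E$.

The one-dimensional form has a positive definite real part and is its own first integral, so it satisfies (iv). By Propositions~\ref{easy} and~\ref{key}, $A_\theta$ is admissible. The images under $\tau$ of the corresponding measures satisfy (A1)--(A3) for $d\tau(A_\theta)$. Hence $E$ is admissible, and Proposition~\ref{suff} gives the first assertion.

In view of the eigenvalues of $A$, the quadratic first integrals of $q_\theta$ form a two-dimensional space. It is spanned by $q_\theta$ and
$$
p_\theta=e^{3i\theta}x_1^2+e^{-3i\theta}\xi_1^2+e^{i\theta}x_2^2+e^{-i\theta}\xi_2^2.
$$
Indeed, $\{q_0,p_0\}=0$, and $q_\theta$, $p_\theta$ arise from $q_0$, $p_0$ by the same complex canonical dilation. For $\theta=\pi/6$ both forms vanish at $x=\xi=(1,0)$. The last assertion follows from Lemma~\ref{gauss}.
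\end{proof}

The mechanism behind this example is related to the holomorphic extension of unitary representations of ${\rm SL}(2,\R)$ to the crown domain, due to Kr\"otz and Stanton~\cite{KS}.

\appendix
\section{Fredholm determinants}\label{app}

We recall the part of Fredholm's theory~\cite{Fr} used in Section~\ref{s3}, together with an off-diagonal estimate. Let $\omega$ be a finite complex measure on $G$, and fix $\chi\in C_0^\infty(G)$ with $0\le\chi\le1$. Put
\begin{align*}
D(\zeta)&=\sum_{N\ge0}\frac{(-\zeta)^N}{N!}\int\det\big(\chi(g_l^{-1}g_m)\big)_{1\le l,m\le N}\,d\omega(g_1)\cdots d\omega(g_N),\\
D(\zeta;g,g')&=\sum_{N\ge0}\frac{(-\zeta)^N}{N!}\int\det\big(\chi(g_l^{-1}g'_m)\big)_{0\le l,m\le N}\,d\omega(g_1)\cdots d\omega(g_N).
\end{align*}
In the second formula $g_0=g$, $g_0'=g'$, and $g'_m=g_m$ for $m\ge1$. The terms with $N=0$ are $1$ and $\chi(g^{-1}g')$ respectively.

\begin{lemma}\label{fred}
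The following statements hold.
\begin{itemize}
\item[\rm (1)] On each set $\{|\zeta|\le r,\ \|\omega\|\le r\}$, both series converge uniformly and are Lipschitz in $\omega$ for the total variation norm, uniformly in $g$, $g'$. On the same set,
$$
|g^{-1}g'|^k\,|D(\zeta;g,g')|\le C_{k,r},\qquad k=0,1,2,\ldots
$$
\item[\rm (2)] $\int D(\zeta;g,g)\,d\omega(g)=-D'(\zeta)$.
\item[\rm (3)] If $D(\zeta)=0$, then $D(\zeta;g,g)D(\zeta;g',g')=D(\zeta;g,g')D(\zeta;g',g)$.
\end{itemize}
\end{lemma}

\begin{proof}
By Hadamard's inequality, each of the above determinants of order $N$ is bounded by $N^{N/2}$. This gives the convergence and the Lipschitz bound. Termwise integration gives (2).

Let $r_0\ge1$ be a bound for $|g|$ on ${\rm supp}\,\chi$. Consider a non-zero term in the expansion of the determinant of order $N+1$ in $D(\zeta;g,g')$. The cycle of the permutation which contains the index $0$ joins $g$ to $g'$ in at most $N+1$ steps, each lying in ${\rm supp}\,\chi$. So this determinant vanishes unless $|g^{-1}g'|\le r_0^{N+1}$. Hence we can take
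$$
C_{k,r}=\sum_{N\ge0}r_0^{k(N+1)}\,\frac{r^{2N}(N+1)^{(N+1)/2}}{N!}<\infty.
$$

To prove (3), suppose first that $\omega=\sum c_m\delta_{h_m}$ is finitely supported. Expansion in principal minors shows that $D(\zeta)$ is the determinant of the matrix $(\delta_{lm}-\zeta\chi(h_l^{-1}h_m)c_m)$. Likewise, $D(\zeta;g,g')$ is the determinant of this matrix bordered by the row $(-\zeta\chi(g^{-1}h_m)c_m)_m$, the column $(\chi(h_l^{-1}g'))_l$, and the corner entry $\chi(g^{-1}g')$. Sylvester's identity for bordered determinants gives
$$
D(\zeta;g,g)D(\zeta;g',g')-D(\zeta;g,g')D(\zeta;g',g)=D(\zeta)\,D_2(\zeta;g,g').
$$
Here $D_2$ is the analogous series with two additional rows and columns, both indexed by $g$ and $g'$.

For a general $\omega$, apply this identity to the images of $\omega$ under finitely valued Borel maps $G\to G$ converging pointwise to the identity. All the series converge by Hadamard's inequality and dominated convergence. So the identity holds for $\omega$, and (3) follows.
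\end{proof}

\end{document}
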